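# Detecting propellers in linear time and long propellers in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A propeller is a chordless cycle, its rim, together with a vertex that has at least two neighbours on it. Aboulker, Radovanović, Trotignon and Vušković showed that propellers can be detected in time O(nm) as subgraphs and in time O(n²m²) as induced subgraphs. We solve both problems in deterministic time O(n+m). We also show that, for every fixed k, an induced propeller with a rim of length at least k can be found in polynomial time. This answers a question of Diot, Tavenas and Trotignon and completes their complexity classification of (k,l)-wheel detection.

## 1. Introduction

Graphs are finite and simple, with n vertices and m edges. A *hole* is an induced cycle of length at least 4. A *centre* of a cycle C is a vertex outside C with at least two neighbours on C. For k ≥ 3, a *k-propeller* of G is an induced cycle of length at least k, the *rim*, together with a centre. Following [1], let

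- 𝒞₁ be the class of graphs in which no cycle has a centre;
- 𝒞₂ be the class of graphs in which no induced cycle has a centre.

### Previous results

Aboulker, Radovanović, Trotignon and Vušković [1] proved decomposition theorems for these classes. They used them to recognize 𝒞₁ in time O(nm) and 𝒞₂ in time O(n²m²). Both classes are 2-degenerate, so these bounds amount to O(n²) and O(n⁴). I know of no better published bounds.

The structural results were strengthened by Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vušković [2] and by Chudnovsky, Hajebi and Spirkl [5], in work on treewidth.

Diot, Tavenas and Trotignon [7] studied the problem Π(k,l), for k ≥ 3 and 0 ≤ l ≤ k: does G have an induced cycle of length at least k and another vertex with at least l neighbours on it? They showed that it is polynomial for l ≤ 1 and NP-complete for l ≥ 3. The case Π(3,2) is the theorem of [1]. They left Π(k,2) open for every k ≥ 4, and described it as challenging for large k.

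### New results

**Theorem 1.** Each of the following can be decided deterministically in time O(n+m):

(a) whether G ∈ 𝒞₁;

(b) whether G ∈ 𝒞₂;

(c) whether G has a 4-propeller.

**Theorem 2.** For every fixed k ≥ 4, one can find a k-propeller of G, or determine that none exists, in time O(n^(k+7)).

With [7], this gives a full classification.

**Corollary 3.** Π(k,l) is polynomial if l ≤ 2 and NP-complete if l ≥ 3.

The exponent in Theorem 2 is optimal up to a constant factor, in the following sense.

**Proposition 4.** Detecting a k-propeller is W[1]-hard with parameter k. Under the Exponential Time Hypothesis (ETH), it cannot be done in time f(k)·n^(o(k)) for any computable f.

Section 2 proves Theorem 2 and Proposition 4. Sections 3 and 4 prove Theorem 1 and are independent of Section 2. The constant hidden in Theorem 1 is computable but very large. The problem of detecting a centre with *exactly* two neighbours on the rim, also mentioned in [1], is not settled here.

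**Conventions.** For a vertex set D, N(D) is the set of vertices outside D with a neighbour in D, and N[D] = D ∪ N(D). Cliques may be empty. A set Z *separates* u and w if u,w ∉ Z and they lie in different components of G − Z. A hole is *clean* if it has no centre. Running times are for the standard RAM model.

## 2. Long propellers

Finding a hole through two given vertices is NP-hard [3]. We show that, if a clean solution exists, a greedy procedure finds either a solution or a propeller. We then show that a shortest rim can be made clean by guessing a few vertices. This second step is an instance of the cleaning technique of Conforti and Rao (see [4]).

### Growing holes

A *P-hole* is a hole containing the path P.

**Lemma 5.** Let P be an induced path of a graph H, with at least three vertices, whose interior vertices have degree 2 in H. In time O(n⁴) one can compute a list L of at most n P-holes, nonempty if H has a P-hole, such that either

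1. some hole of L is not clean, or
2. every vertex of every clean P-hole of H lies on a hole of L.

*Proof.* Look for a shortest path between the ends of P that avoids the interior of P. If there is none, then H has no P-hole. Otherwise this path forms a P-hole with P, and we put that hole in L.

Call a vertex *covered* if it lies on a hole of the current list. Process each hole D of L once, as follows. If D is not clean, stop. Otherwise consider in turn each uncovered vertex y that has a neighbour v on D. Use breadth-first search to look for an induced path Q of H − V(D) such that

- Q starts at y;
- the last vertex of Q has a neighbour v′ ∈ V(D) ∖ N[v];
- no interior vertex of Q has a neighbour on D.

Suppose Q exists. Since D is clean, exactly two edges join Q to D. The vertices v and v′ have degree at least 3, so neither is interior to P. Hence one of the two v–v′ paths of D contains P. That path forms with Q a P-hole through y, which we append to L.

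Each new hole covers a new vertex, so |L| ≤ n. There are at most n² searches, each taking time O(n²).

Suppose that all holes of the final list are clean, but some clean P-hole C has an uncovered vertex. Since P is covered, C has an edge vy with y uncovered and v on some D ∈ L. Write the path C − v as y₁…y_s, with y₁ = y.

At least two vertices of this path lie on D, because C and D both contain P. So the first such vertex y_j has 2 ≤ j ≤ s−1. Let y_i be the first vertex with a neighbour v′ in D − v. Then i ≤ j−1 ≤ s−2, and y₁,…,y_i lie outside D. Since C is induced, none of y₂,…,y_i is adjacent to v.

We claim that v′ is not adjacent to v. Otherwise v′ has the two neighbours v and y_i on C. As C is clean, v′ lies on C, so v′ is y₁ or y_s. Since y₁ ∉ V(D), we have v′ = y_s. But y_s is not adjacent to y_i, because i ≤ s−2. This proves the claim.

Thus y₁…y_i is a valid choice of Q. So y would have been covered when D was processed, a contradiction. ∎

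### Centres of a shortest rim

If a centre x has d neighbours on a hole C, they divide C into d edge-disjoint paths, the *sectors* of x. A sector includes its two ends.

**Lemma 6.** Let k ≥ 4, and let C be a shortest rim of a k-propeller of G. Suppose that every sector of every centre of C has length at least k−1. Let x be a centre, let A be a sector of x with ends u and w, and let P consist of the first k−1 vertices of A, starting at u. Then at most three centres of C other than x have no neighbour in the interior of P.

*Proof.* Let S be a sector of a centre c. The other sectors of c have total length at least k−1 ≥ 3. So S and c form a hole of length at least k+1 that is shorter than C. By the choice of C, this hole is clean. Therefore:

(∗) Every centre c′ ≠ c of C has at most one neighbour in V(S) ∪ {c}.

Suppose c and c′ have d and d′ neighbours on C, of which e are common. Count incidences between neighbours of c′ and sectors of c. A common neighbour lies in two sectors, so (∗) gives d′+e ≤ d. Symmetrically d+e ≤ d′. Hence d = d′ and e = 0. Using (∗) again, we obtain:

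(∗∗) Each sector of c contains exactly one neighbour of c′. This neighbour is interior to the sector, and c is not adjacent to c′.

Orient C so that A runs from u to w, and let A′ be the next sector of x. Suppose that c₁,…,c₄ are distinct centres other than x with no neighbour in the interior of P. Let v_i and v′_i be the neighbours of c_i in A and in A′. These eight vertices are distinct and interior to their sectors. Number the centres so that v₁,…,v₄ occur in this order on A. Then P is contained in the subpath A[u,v₁].

For i < j, the sector of c_i from v_i to v′_i contains v_j, so it does not contain v′_j. Hence v′₁,…,v′₄ occur in this order on A′. Consider the cycle

C′ = x, A[u,v₂], c₂, A′[v′₂,w], x.

Its two subpaths of C are separated along C by v₃,v₄ on one side and by v′₃,v′₄ on the other. On these subpaths, x is adjacent only to u and w, and c₂ only to v₂ and v′₂. Also x and c₂ are nonadjacent. So C′ is a hole.

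The hole C′ contains P and x, so its length is at least k. It omits at least four vertices of C and adds two, so it is shorter than C. Finally, c₁ has the neighbours v₁ and v′₁ on C′. This contradicts the choice of C. ∎

### Proof of Theorem 2

Enumerate all pairs (P,X), where P is an induced path on k−1 vertices and X is a set of at most four vertices outside P. For each pair, obtain H from G by deleting X and every vertex outside P that has a neighbour in the interior of P. Apply Lemma 5 to H and P. If a listed hole has a centre **in G**, output that hole and centre. If this never happens, answer no.

There are O(n^(k+3)) pairs, each handled in time O(n⁴). Every P-hole has length at least k, so any output is a k-propeller.

Conversely, suppose G has a k-propeller, and let C be a shortest rim.

Suppose first that some centre x of C has two neighbours on a subpath P of C with k−1 vertices. Take X = {x}. Then C is a P-hole of H, so the list is nonempty. Every listed hole has centre x in G.

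Otherwise all sectors of all centres of C have length at least k−1. Choose x, u, w and P as in Lemma 6. Let X consist of x and the other centres of C with no neighbour in the interior of P, so that |X| ≤ 4. Now C is a clean P-hole of H. By Lemma 5, either a listed hole has a centre in H, or a listed hole contains w. In the second case that hole contains u and w and avoids x, so x is a centre of it in G. ∎

### Proof of Proposition 4

In Multicoloured Independent Set we are given a graph with a vertex partition V₁,…,V_p, and we ask for an independent set meeting every part. This problem is W[1]-hard, and under ETH it has no f(p)·n^(o(p)) algorithm [6, Chapters 13–14]. Assume p ≥ 3.

Make each V_i a clique. For each i, add adjacent vertices a_i and b_i, join a_i to all of V_i, and join b_i to all of V_(i+1), with indices modulo p.

Since V_i ∪ {a_i} is a clique, a hole has at most three vertices in V_i ∪ {a_i,b_i}. If it has three, it contains b_i. It then contains a_i, because the other neighbours of b_i form a clique.

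So a hole of length at least 3p consists of all the a_i and b_i and one vertex of each V_i. Such a set induces a hole exactly when the p chosen vertices are independent.

Now add a vertex adjacent to all others. It lies on no hole and is a centre of every hole. The resulting graph has a 3p-propeller exactly when the original instance is positive. ∎

## 3. From propellers to separators

Proposition 8 below can also be derived from the cutset theorems of [2,5], and I do not claim it as a new structural result. I include a short proof. It borrows the star-cutset argument of [2] and an argument from [5] about three neighbours of a vertex.

**Lemma 7.** Let H ∈ 𝒞₂ be triangle-free, and let u,w be distinct nonadjacent vertices that no clique separates. Then some hole contains u and w.

*Proof.* We use induction on |V(H)|. If H has a clique cutset K, then some component D of H − K contains neither u nor w. No induced u–w path meets D, so no clique separates u and w in H − D. We apply induction to H − D.

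So assume H has no clique cutset. Then H is 2-connected, and a shortest cycle through u is a hole. As H is connected, it suffices to prove the following: if a hole C contains u and v, and y ∉ V(C) is adjacent to v, then some hole contains u and y.

Let a,b be the neighbours of v on C. Put R = C − {a,v,b} and Z = N[v] ∖ {y}.

Suppose the component D of H − Z containing y misses R. Let D′ be the component of H − N(D) containing R. Then N(D′) ⊆ N(D) ⊆ N[v], and N(D′) is a cutset. So it contains two nonadjacent vertices, both of which must be neighbours of v. Induced paths between them through D and through D′ form a hole. Since v ∈ N(D), this hole avoids v, so v is a centre of it. This is a contradiction.

Hence there is a shortest path Q in H − Z from y to a vertex z with a neighbour z′ in R. The path Q is disjoint from C. Since C is clean, z ≠ y, and z′ is the only neighbour of z on C.

Suppose a has a neighbour on Q. Extend Q through z′ and along R to the neighbour of b in R. The result is an induced path on which both a and b have neighbours, and on which y is the only neighbour of v. Take its shortest initial segment Q′ containing neighbours of both a and b. Since H is triangle-free, Q′ has at least two vertices. One of a,b is adjacent only to the last vertex of Q′, and so forms a hole with Q′ and v. The other is a centre of that hole, a contradiction.

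So a has no neighbour on Q, and by symmetry neither has b. Therefore V(C) ∪ V(Q) induces three v–z′ paths, any two of which form a hole. One of these holes contains u and y. ∎

**Proposition 8.** Let G be triangle-free and let i ∈ {1,2}. Then G ∈ 𝒞_i if and only if, for every path uxw, some clique of size at most i separates u and w in G − x.

*Proof.* The vertices u and w are nonadjacent. For i = 1, the statement is Menger's theorem in G − x. For i = 2, necessity is Lemma 7 applied to G − x. Sufficiency holds because no clique separates two vertices of a hole. ∎

We test this condition by solving a more general problem. An *instance* consists of

- a graph G;
- a set of *arcs* (x,u), each with xu ∈ E(G), where x is the *tail* and u the *head*;
- a family 𝒦 of cliques of size at most 2 that contains ∅ and is closed under taking subsets.

A *query* is a pair of distinct arcs (x,u), (x,w) with the same tail. A set K ∈ 𝒦 *resolves* the query if x ∉ K and K ∪ {x} separates u and w. The instance is *good* if every query is resolved.

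**Theorem 9.** Whether a connected instance is good can be decided in time O(n+m).

*Proof of Theorem 1 from Theorem 9.* A cycle with a centre is 2-connected, so we treat each block separately. Blocks with at most three vertices can be ignored. So let G be 2-connected with at least four vertices.

(a), (b). Every graph in 𝒞₂, and hence in 𝒞₁, is 2-degenerate [1, Theorem 2.11]. Reject G if it is not. Otherwise a degeneracy ordering lets us test for triangles in linear time.

Suppose G has a triangle. Any component of the rest of G has neighbours of two of its vertices, say a and b. A shortest a–b path with nonempty interior in that component forms an induced cycle with the edge ab. The third vertex of the triangle is a centre of this cycle, so we reject.

If G is triangle-free, apply Proposition 8 and Theorem 9, taking all possible arcs and all cliques of size at most i.

(c). We claim that G has no 4-propeller if and only if G is chordal or G ∈ 𝒞₂. Sufficiency is clear.

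Suppose G has no 4-propeller. Then no edge lies in both a triangle and a hole. It follows by induction on length that every cycle has either all its edges in triangles or all its edges in holes. Indeed, this is trivial for induced cycles, and a chord splits a cycle into two shorter cycles that share an edge.

Any two edges of G lie on a common cycle. So G has no hole or has no triangle, and in the second case G ∈ 𝒞₂. This proves the claim. Chordality can be tested in linear time [10]. ∎

## 4. Proof of Theorem 9

We repeatedly replace one side of a small cut by an equivalent instance of bounded size. This is the idea of recursive understanding. The general reduction of Lokshtanov, Ramanujan, Saurabh and Zehavi [9] gives exponents greater than 4. We obtain linear time from Korhonen's lean tree decompositions [8] and from the fact that our cuts have at most three vertices.

We denote an instance by its graph. An induced subinstance keeps the arcs and members of 𝒦 that it contains.

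### 4.1 Instances whose cuts are local

**Lemma 10.** Fix q. Let J be an instance such that, whenever |Z| ≤ 3, at most one component of J − Z has more than q vertices. Then goodness of J can be decided in linear time.

*Proof.* A *pocket* of an arc (x,u) is a connected vertex set D with

u ∈ D, x ∉ D, |D| ≤ q and N(D) ∖ {x} ∈ 𝒦.

We claim that a query (x,u), (x,w) is resolved if and only if, possibly after exchanging u and w, some pocket D of (x,u) has w ∉ N[D].

Given such a pocket, N(D) ∖ {x} resolves the query. Conversely, suppose K resolves it. One of u,w lies in a component D of J − (K ∪ {x}) with at most q vertices. This D is a suitable pocket, because 𝒦 is closed under taking subsets. The claim follows.

Every vertex of a pocket has degree at most q+2. So each arc has O(1) candidate pockets, and we can list them with their neighbourhoods in constant time. All tests of membership in 𝒦 are done in one batch by radix sorting.

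If two arcs with the same tail have no pocket, then J is not good. Otherwise every unresolved query can be written as (x,u), (x,w), where (x,u) has a pocket D and w ∈ N[D]. There are O(1) such candidate queries per arc. A second radix sort determines which pairs (x,w) are arcs and locates their lists of pockets. By the claim, each candidate query is then checked in constant time. ∎

### 4.2 Small equivalent pieces

A *piece* is an instance with an ordered *boundary* S of j ∈ {1,2,3} distinct vertices. Its other vertices are *interior*. A piece H is *full* if some component of H − S contains a neighbour of every vertex of S.

For pieces H and B with boundaries of equal size, H ⊕ B is obtained by identifying their boundaries in order and taking the unions of their edges, arcs and clique families. Two full pieces H,H′ with boundaries of equal size are *equivalent* if, for every full piece B,

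H ⊕ B is good ⇔ H′ ⊕ B is good.

**Lemma 11.** There is a computable constant r such that every full piece is equivalent to a full piece with at most r vertices.

*Proof.* A *fragment* α of H is a list of zero, one or two distinct arcs with a common tail. Its *named vertices* are the boundary vertices together with the tail and heads of α. There are at most six names, and a vertex may have several.

For K ∈ 𝒦, the *trace* τ(α,K) records

- the number of arcs of α, and which names denote the same vertex;
- which named vertices belong to K;
- which pairs of named vertices are joined by a path of H whose interior avoids K and all named vertices.

The *profile* of α consists of τ(α,∅) and the set {τ(α,K) : K ∈ 𝒦}. The *signature* of H is the set of profiles of its fragments. The numbers of possible traces and profiles are bounded by computable constants.

*The signatures of H and B determine whether H ⊕ B is good.* Every query of H ⊕ B splits into a fragment α of H and a fragment β of B, with two arcs in total. The profiles tell us which such pairs form queries. There is a condition only when each fragment has one arc: the tails must be the same boundary vertex, and the heads must not be the same boundary vertex.

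Let K belong to the clique family of H. Cut any path between named vertices of H ⊕ B at all its named vertices. Each segment lies in H or in B. Moreover K meets B only in the boundary. So τ(α,K) and τ(β,∅) determine whether K resolves the query. The case where K comes from B is symmetric. This proves the assertion.

It remains to shrink H without changing its signature. We do this in three steps.

1. Choose one fragment for each profile, and discard all arcs not in a chosen fragment. Keep the underlying edges. Every remaining fragment keeps its profile, so the signature is unchanged. Only boundedly many fragments remain.
2. For each remaining fragment and each of its traces, choose one K ∈ 𝒦 giving that trace. Keep only the chosen sets and their subsets. All profiles are unchanged.
3. Let U consist of the boundary, the ends of the remaining arcs, and the vertices of the remaining members of 𝒦. Its size is bounded. Contract each component of H − U to a vertex, and then identify contracted vertices with equal neighbourhoods.

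Step 3 preserves fullness. It also preserves the existence of a path between two vertices of U whose interior avoids any given subset of U, so it preserves all traces. The result has at most |U| + 2^|U| vertices. ∎

Let ℛ_j be the finite set, up to isomorphism, of full pieces with boundary size j and at most r vertices. The *test vector* of a full piece H records which of the instances H ⊕ B, for B ∈ ℛ_j, are good.

By Lemma 11 applied to B, and the symmetry of ⊕, two full pieces are equivalent exactly when their test vectors agree. We precompute the test vectors of all members of ℛ_j by brute force. From the test vector of H we can then find an equivalent member of ℛ_j in constant time.

### 4.3 The decomposition

In a tree decomposition with bags W_t, the *adhesion set* of a tree edge tt′ is W_t ∩ W_t′. We use the following consequence of the main theorem of Korhonen [8], which computes a k-lean tree decomposition deterministically in time k^(O(k²))·n + O(m). We take k = 4.

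**Theorem (Korhonen).** In time O(n+m) one can compute a tree decomposition of G with adhesion sets of size at most 3 and the following property. If X₁ and X₂ are subsets of one bag, then no set of fewer than min(4,|X₁|,|X₂|) vertices meets all X₁–X₂ paths of G.

Taking X₁ = Z ∪ {a} and X₂ = Z ∪ {b} gives:

**(L)** If Z ⊆ W_t and |Z| ≤ 3, then any two vertices a,b of W_t ∖ Z are joined by a path in G − Z.

Whenever a bag is contained in an adjacent bag, contract that tree edge and keep the larger bag. This standard reduction takes linear time, preserves (L), and leaves at most n nodes. Since G is connected, all adhesion sets are nonempty. We order each of them by a fixed ordering of V(G).

Deleting a tree edge splits the decomposition into two *sides*. We regard each side as the piece induced by the union of its bags, with the adhesion set S as boundary.

Both sides are full. To see this, let t be an end of the edge and choose a ∈ W_t ∖ S. For each s ∈ S, property (L) with Z = S ∖ {s} shows that the component of G − S containing a has a neighbour of s. This component lies in the side of t.

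The *torso* at t is obtained from G[W_t] by making each adhesion set at t a clique. A path of G that leaves W_t returns through the same adhesion set. So (L) implies:

**(T)** Deleting at most three vertices from a torso leaves a connected or empty graph.

An *expansion* at t is an instance obtained from G[W_t] by gluing full pieces, with disjoint interiors, along the adhesion sets at t, with at least one piece along each set. In particular, G is an expansion at every node.

**Lemma 12.** In an expansion at t, omit some of the pieces glued along one adhesion set S. What remains is a full piece with boundary S.

*Proof.* Fix a ∈ W_t ∖ S. For s ∈ S, (T) gives an a–s path in the torso that avoids S ∖ {s}. No edge of this path has both ends in S. So each of its edges either is an edge of G or lies in an adhesion set different from S. In the second case, replace the edge by a path through the interior of a full piece glued along that set. Hence, after S is deleted, the component containing a has a neighbour of s. ∎

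Consequently, **replacing a piece of an expansion by an equivalent piece preserves goodness**. The same holds for replacing the union of several pieces glued along one set.

**Lemma 13.** Let J be an expansion at t with at most two pieces along each adhesion set, each having at most r vertices. Then J satisfies the hypothesis of Lemma 10 with q = 3 + 131r.

*Proof.* Write W = W_t, and let Z ⊆ V(J) have at most three vertices. Let D be a component of J − Z, and let D′ be the union of the other components.

Suppose an adhesion set S meets both D and D′. By fullness, a piece along S has an interior vertex in Z. Since |S| ≤ 3, one of S ∩ D and S ∩ D′ is a single vertex. Select that vertex.

Let Z′ consist of Z ∩ W and all the selected vertices. The interiors of the pieces are disjoint, so |Z′| ≤ 3. In the torso minus Z′, no edge joins D to D′. By (T), one of D ∩ W and D′ ∩ W is contained in Z′. Thus at most one component of J − Z has more than three vertices in W.

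Now suppose |D ∩ W| ≤ 3. If D misses W, it lies in one piece, and |D| ≤ r. Otherwise, every piece whose interior meets D has a boundary vertex in D. At most three of these pieces have an interior vertex in Z. By fullness, each of the others has its whole boundary in (D ∪ Z) ∩ W, a set of at most six vertices. So there are at most 2·2⁶ = 128 others. Hence |D| ≤ 3 + 131r. ∎

### 4.4 The algorithm

Root the decomposition. For a non-root node t, let G_t be the side containing t of the edge from t to its parent, and let j be the size of its boundary. Working from the leaves upwards, we compute a piece R_t ∈ ℛ_j equivalent to G_t. At a node t we proceed as follows.

1. Group the children c of t by their adhesion sets. Within each group, repeatedly glue two of the pieces R_c together and replace the result by an equivalent full piece with at most r vertices, until one piece remains. Each operation involves at most 2r vertices and takes constant time by brute force.
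2. Glue the resulting pieces to G[W_t]. Call the result H_t.
3. If t is not the root, give H_t the boundary of G_t. For every B ∈ ℛ_j, decide by Lemma 10 whether H_t ⊕ B is good. Choose R_t ∈ ℛ_j with this test vector.
4. If t is the root, decide by Lemma 10 whether H_t is good, and return that answer.

**Correctness.** Let t be a non-root node, and assume that R_c is equivalent to G_c for each child c. For every full B, both G_t ⊕ B and H_t ⊕ B are expansions at t. The second arises from the first by the replacements described after Lemma 12, so one is good exactly when the other is. Also H_t is full, by Lemma 12. Hence H_t is equivalent to G_t.

Each instance tested in step 3 has at most two pieces along each adhesion set: one from the children, and possibly B. By Lemma 13, Lemma 10 applies to it. So the test vector is computed correctly, R_t exists by Lemma 11, and R_t is equivalent to G_t.

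At the root, the same arguments show that H_t is good exactly when G is, and that Lemma 10 applies to H_t.

**Running time.** The work at t is linear in

|W_t| + |E(G[W_t])| + (the number of children of t).

Consider an occurrence of a vertex or edge in a bag other than the highest bag containing it. It lies in the adhesion set between that bag and its parent, which has at most three vertices and three edges. So the displayed quantities sum to O(n+m).

The highest bag containing an edge is the lower of the highest bags containing its ends. The edges inside adhesion sets, and the groups in step 1, are found by global radix sorts. Thus all the subinstances can be built, with their vertices numbered locally, in total time O(n+m).

This proves Theorem 9, and with it Theorem 1. ∎
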